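\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\sech}{\operatorname{sech}}
\title{A second transition temperature for the overlap of the Random Field Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the disorder-averaged overlap between two replicas of the Random Field Ising Model, as a function of their temperatures and applied fields. For every non-degenerate field distribution, we prove that it is analytic at all applied fields if and only if $T>T_b$, where $T_b$ is the critical temperature of the pure Ising model. For Gaussian fields in $d\geq3$ the singularity is present at zero field, also as a function of the temperatures, and we bound its strength from below. In four dimensions with $h_R=0.35\,T$, for both bimodal and Gaussian fields, we prove $T_c<6.36<6.45<T_b$. The overlap therefore becomes singular strictly above the ferromagnetic transition. The singularity is of Griffiths type: at $T_b$ the overlap is infinitely differentiable, and the magnetic and overlap susceptibilities are finite.
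\end{abstract}

\section{Introduction}

It has long been asked whether the Random Field Ising Model (RFIM) has a second transition above its ferromagnetic critical temperature $T_c$. Replica calculations \cite{MY,MM} predicted a glassy phase for $T_c<T<T_b$. Sacconi \cite{Sac} simulated the four dimensional model with bimodal fields of strength $h_R=0.35\,T$. His fits gave a divergence of the overlap susceptibility at $T_b=5.88(4)$ and of the magnetic one at $T_c=5.72(4)$.

Later work went against this picture. Krzakala, Ricci-Tersenghi and Zdeborov\'a \cite{KRZ} bounded the spin glass susceptibility by the magnetic one, so it cannot diverge first. Chatterjee \cite{Cha} excluded replica symmetry breaking for Gaussian fields at almost all parameter values. Ding, Song and Sun \cite{DSS} proved exponential decay of correlations above the critical temperature of the pure model.

These results leave open a weaker singularity caused by rare regions, as Griffiths found in diluted ferromagnets \cite{Gri}. Such singularities have been expected in the RFIM \cite{FI} and have been studied by non-rigorous replica methods \cite{Dot}. At strong disorder, von Dreifus, Klein and Perez \cite{DKP} proved that quenched correlations are infinitely differentiable, which does not decide analyticity. Griffiths' proof uses the Lee--Yang theorem, which fails for fields of both signs. Without it, the singular contributions of different samples might cancel in the average. We know of no earlier proof that an averaged observable is singular in the paramagnetic phase of the RFIM at positive temperature.

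Here we give such a proof for the overlap, and we find exactly the temperature at which the singularity appears. Two observations replace the Lee--Yang theorem. First, the overlap is a positive definite kernel, so cancellations cannot occur: if it is analytic, so is the local magnetisation of almost every sample. Second, changing one random field acts on the local magnetisation by a M\"obius map. This forces the analytic continuation to omit a value, and so to vary too slowly for a rare ordered region.

Section 2 contains the definitions and the published results that we use. Section 3 develops the method. The theorems are in Section 4, and Section 5 discusses their scope.

\section{Theory}

We work on $\mathbb Z^d$, $d\geq2$, with Boltzmann weight
\begin{equation}
\exp\Big(K\sum_{\langle x,y\rangle}\sigma_x\sigma_y+\sum_x(h_x+H)\sigma_x\Big),\qquad K=1/T .
\end{equation}
Fields are measured in units of $T$. The $h_x$ are independent, with a common law $\nu$ on $\mathbb R$ that is not a point mass. The main examples are the bimodal law on $\pm\varepsilon$ and the centred Gaussian law of variance $\varepsilon^2$. As in \cite{Sac}, the ratio $\varepsilon=h_R/T$ is held fixed when $T$ varies. A bar denotes the disorder average. The positive constants $c,C$ may change from line to line.

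Let $m^{\pm}_{x,n}$ be the mean of $\sigma_x$ in the cube $x+[-n,n]^d$ with $\pm$ boundary conditions, and let $m_x(K,H)=\lim_n m^+_{x,n}$. The overlap of two replicas with the same disorder is
\begin{equation}
q(K,H;K',H')=\av{m_0(K,H)\,m_0(K',H')} .
\end{equation}
On the diagonal this is the Edwards--Anderson parameter. We write $q(H,H')$ or $q(K,K')$ when the other parameter is fixed and common to the two replicas.

We call $(K,H)$ \emph{paramagnetic} if
\begin{equation}
\theta_n=\av{m^+_{0,n}-m^-_{0,n}}\leq Ce^{-cn}
\label{para}
\end{equation}
uniformly in a neighbourhood of $(K,H)$. The Gibbs state is then almost surely unique. We define $T_c$ as the supremum of the temperatures at which $(K,0)$ is not paramagnetic.

On a torus of $N$ sites, the connected magnetic and overlap susceptibilities are
\begin{equation}
\frac1N\sum_{x,y}\av{\langle\sigma_x\sigma_y\rangle^j-\langle\sigma_x\rangle^j\langle\sigma_y\rangle^j},\qquad j=1,2 .
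\label{con}
\end{equation}
The disconnected ones, with their means subtracted, are the disorder variances
\begin{equation}
\frac1N\operatorname{Var}\Big(\sum_x\langle\sigma_x\rangle^j\Big),\qquad j=1,2 .
\label{dis}
\end{equation}

Let $K_c$ be the critical coupling of the pure model and put
\[
T_b=1/K_c .
\]
Besides the FKG and Griffiths inequalities, we use the following results.
\begin{enumerate}
\item[(A)] Let $K<K_c$. On any subgraph of a cube of radius $R$, and with any real fields, changing the spins outside the cube changes the magnetisation at the centre and at its neighbours by at most $Ce^{-cR}$ \cite{DSS,ABF}.
\item[(B)] For $K\geq K_c$, the magnetisation of the pure model in a small field $z>0$ is at least $cz^{1/3}$ \cite{ABF}.
\item[(C)] For $d\geq3$ and $K>K_c$ there are $L$ and $c>0$ with the following property. For all large $M$, the zero-field model with free boundary conditions on $[-M,M]^{d-1}\times[-L,L]$ has $\langle\sigma_x\sigma_y\rangle\geq c$ for all $x,y$ \cite{Bod}.
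\item[(D)] In $d=4$ the infrared bound \cite{FSS} gives $K_c\leq W/8$, where $W<1.24$ is the Green function at the origin of the simple random walk. Hence $T_b>6.45$.
\end{enumerate}
We also use Bernstein's inequality: a polynomial of degree at most $k$, bounded by $B$ on $[s-\delta,s+\delta]$, has derivative at most $kB/\delta$ in modulus at $s$.

\section{The method}

\subsection*{From the average to a single sample}

We recall a standard fact on second order processes \cite{CL}. Let $s$ stand for $K$ or $H$. If $q(s,s')$ is smooth near $I\times I$ for an interval $I$, then $s\mapsto m_0(s)$ is smooth on $I$ as a map into $L^2$ of the disorder, and
\begin{equation}
\av{\big(\partial_s^km_0(s)\big)^2}=\partial_s^k\partial_{s'}^kq(s,s')\big|_{s'=s}.
\label{square}
\end{equation}
Indeed, inner products of difference quotients of $m_0$ are difference quotients of $q$. A process that is smooth in $L^2$ has a version with smooth paths.

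\begin{lemma}\label{slow}
Suppose that $q(H,H')$ is real analytic at $(H_0,H_0)$, and fix $A<\infty$. There are $r>0$, $C<\infty$ and identically distributed integrable variables $X_x\geq0$ with the following property. Almost surely, whenever $|h_x|\leq A$, the function $m_x$ is Lipschitz on $[H_0-r,H_0+r]$ with constant
\[
C\log\log(16+X_x).
\]
\end{lemma}

\begin{proof}
By translation invariance take $x=0$. By (\ref{square}) and analyticity, $\|\partial_H^km_0\|_2\leq C^{k+1}k!$ near $H_0$. Taylor's theorem in $L^2$ then gives, for some $r>0$,
\[
m_0(H_0+z)=\sum_ka_kz^k\quad(-4r<z<4r),\qquad \sum_k\|a_k\|_2(4r)^k<\infty .
\]
So $X=\sum_k|a_k|(4r)^k$ is integrable. Almost surely $F(z)=\sum_ka_kz^k$ is holomorphic and bounded by $X$ in the disc $|z|<4r$. It equals $m_0(H_0+z)$ at rational $z$, and hence at all real $z$ in the disc, since $m_0$ is monotone in $H$.

Replace $h_0$ by an independent copy $\tilde h_0$, and call the resulting function $\tilde F$. With $t=\tanh(\tilde h_0-h_0)$, the new magnetisation is $(m_0+t)/(1+tm_0)$. Therefore
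\begin{equation}
(1+tF)(1-t\tilde F)=1-t^2
\end{equation}
on the real diameter, and so on the whole disc. In particular $1+tF$ has no zeros there. Since $\nu$ is not a point mass, there are $0<t_1<t_2<1$ such that $t_1\leq|t|\leq t_2$ has positive conditional probability for every $|h_0|\leq A$. By Fubini's theorem, almost every sample with $|h_0|\leq A$ admits such a $t$ with $1+tF$ zero-free.

Let $g=\log(1+tF)$. On the real diameter $g$ is real and $|g|\leq C$. On the disc, $\operatorname{Re}g\leq\log(1+X)$. The Borel--Carath\'eodory inequality gives
\[
|g|\leq Y=C\log(16+X)\qquad\text{for }|z|\leq3r .
\]
Take $z_0\in[-r,r]$ and $k=\lceil\log_2Y\rceil$. By Cauchy's estimates, the Taylor polynomial of $g$ of degree $k$ at $z_0$ differs from $g$ by at most $Y2^{-k}\leq1$ on $[z_0-r,z_0+r]$. It is therefore bounded there by $C+1$, and Bernstein's inequality gives $|g'(z_0)|\leq k(C+1)/r$. Finally $|F'(z_0)|\leq2|g'(z_0)|/t_1$.
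\end{proof}

\subsection*{Rare regions}

Call $a\in\mathbb R$ \emph{regular} if $\nu([a-\delta,a+\delta])\geq c\delta$ for some $c>0$ and all small $\delta$. By the differentiation theorem for measures, $\nu$-almost every point is regular. Regular points are thus dense in the support of $\nu$.

\begin{lemma}\label{rare}
Let $(\eta_x)$ be a periodic field with regular values. Let $p(z)$ be the infinite volume pressure at coupling $K$ in the field $\eta_x+H_0+z$. If
\begin{equation}
p(z)+p(-z)-2p(0)\geq cz^{4/3}
\label{kink}
\end{equation}
for small $z>0$, then $q(H,H')$ is not analytic at $(H_0,H_0)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a cube whose side $\ell$ is a large multiple of the period. The event $E$ that $|h_x-\eta_x|\leq1/\ell$ throughout $\Lambda$ has probability at least $\exp(-\ell^{d+1})$.

Let $p_\tau(z)$ be the pressure of the sample in $\Lambda$, with boundary spins $\tau$ and $H=H_0+z$. On $E$ we have $|p_\tau(z)-p(z)|\leq C/\ell$, since boundary bonds and field errors each contribute $O(\ell^{d-1})$ to the energy. By convexity,
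\[
p_\tau'(z)-p_\tau'(-z)\geq\frac{p(z)+p(-z)-2p(0)-C/\ell}{z}.
\]
At $z=\ell^{-1/2}$ the right side is at least $cz^{1/3}$, for every $\tau$. In any Gibbs state the magnetisation per site of $\Lambda$ is an average of $p'_\tau$ over $\tau$. The convexity bounds on $p'_\tau(z)$ and on $p'_\tau(-z)$ hold separately and uniformly in $\tau$, so they survive these averages. Hence, on $E$, some $x\in\Lambda$ satisfies
\begin{equation}
\frac{m_x(H_0+z)-m_x(H_0-z)}{2z}\geq c\,\ell^{1/3}.
\label{steep}
\end{equation}

Suppose that $q$ is analytic at $(H_0,H_0)$, and apply Lemma \ref{slow} with $A=\max|\eta_x|+1$. By Markov's inequality, $\max_{\Lambda}X_x>\exp(\ell^{d+2})$ has probability at most $C\ell^d\exp(-\ell^{d+2})$. This is less than the probability of $E$. So on a part of $E$ of positive probability, all the $m_x$ with $x\in\Lambda$ have Lipschitz constant $O(\log\ell)$. This contradicts (\ref{steep}).
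\end{proof}

\subsection*{Control of the paramagnetic phase}

To place $T_b$ above $T_c$ we need an explicit condition for (\ref{para}). We use Weitz's recursion \cite{Wei}, which was applied to the RFIM in \cite{HLP}, and average one field at each step. The result is an analogue of Fisher's self-avoiding walk bound \cite{Fis}. Let $\mu\leq2d-1$ be the connective constant and put
\[
D=\sup_{u\in\mathbb R}\av{\sech^2(h_0+u)} .
\]

\begin{lemma}\label{saw}
If $T>\mu D$, then $(K,H)$ is paramagnetic for every $H$.
\end{lemma}

\begin{proof}
Consider a finite set $\Lambda$ with fields $h+b$, where $b$ is deterministic. Write $\langle\sigma_x\rangle=\tanh(h_x+u_x(\Lambda,b))$. The cavity field $u_x$ does not depend on $h_x$. Let $y_1,y_2,\dots$ be the neighbours of $x$ in $\Lambda$, and set
\[
b^{(j)}=b+K\sum_{i<j}1_{y_i}-K\sum_{i>j}1_{y_i},\qquad
\phi(w)=\frac12\log\frac{\cosh(w+K)}{\cosh(w-K)} .
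\]
The quantity $e^{2(u_x-b_x)}$ is the ratio of the partition functions of $\Lambda\setminus x$ with extra fields $+K$ and $-K$ at the $y_j$. Changing these fields one at a time gives
\begin{equation}
u_x(\Lambda,b)=b_x+\sum_j\phi\big(h_{y_j}+u_{y_j}(\Lambda\setminus x,b^{(j)})\big).
\label{rec}
\end{equation}
Since $\phi'(w)=\frac12\int_{-K}^K\sech^2(w+v)\,dv$, any $u,\tilde u$ jointly independent of $h_y$ satisfy
\[
\av{|\phi(h_y+u)-\phi(h_y+\tilde u)|}\leq KD\,\av{|u-\tilde u|}.
\]
Apply (\ref{rec}) to two fields $b,\tilde b$ and iterate. The fields stay deterministic and their difference is unchanged, so
\[
\av{|u_x(\Lambda,b)-u_x(\Lambda,\tilde b)|}\leq\sum_\omega(KD)^{|\omega|}\,|b-\tilde b|(\text{end of }\omega).
\]
The sum runs over self-avoiding walks in $\Lambda$ from $x$. For $\pm$ boundary conditions on $[-n,n]^d$, the difference $|b-\tilde b|$ is at most $4dK$ and vanishes off the faces. Thus $\theta_n\leq4dK\sum_{j\geq n}c_j(KD)^j$, where $c_j=\mu^{j+o(j)}$ counts the walks of length $j$.
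\end{proof}

The next lemma is routine; compare \cite{DKP}.

\begin{lemma}\label{smooth}
At a paramagnetic point, the four susceptibilities (\ref{con}), (\ref{dis}) are bounded uniformly in $N$. Near any pair of paramagnetic points, $q$ is infinitely differentiable.
\end{lemma}

\begin{proof}
Surround $x$ and $y$ by disjoint cubes of radius $n$ proportional to their distance. By FKG,
\[
0\leq\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma_y\rangle\leq m^+_{x,n}-m^-_{x,n},
\]
so each term of (\ref{con}) is at most $2\theta_n$ in modulus. Replacing $\langle\sigma_x\rangle$ and $\langle\sigma_y\rangle$ by the independent variables $m^+_{x,n}$ and $m^+_{y,n}$ shows that each covariance in (\ref{dis}) is $O(\theta_n)$. These bounds are summable.

Define $q_n$ like $q$, using $m^+_{0,n}$. Then $|q_n-q|\leq Ce^{-cn}$ locally uniformly. Derivatives of $m^+_{0,n}$ are cumulants of observables of size $O(n^d)$, so $\|q_n\|_{C^k}\leq C_kn^{dk}$. Apply the interpolation inequality $\|f\|_{C^k}^2\leq C_k\|f\|_{C^0}\|f\|_{C^{2k}}$ to $f=q_{n+1}-q_n$. It shows that $q_n$ converges in every $C^k$.
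\end{proof}

\section{Exact results}

We first locate the temperature at which the overlap becomes singular.

\begin{theorem}\label{main}
Let $d\geq2$ and let $\nu$ be any law that is not a point mass.
\begin{enumerate}
\item[(a)] The overlap is real analytic in all four variables when both temperatures exceed $T_b$.
\item[(b)] If $T\leq T_b$ and $-H_0$ lies in the support of $\nu$, then $q(H,H')$ is not analytic at $(H_0,H_0)$.
\end{enumerate}
Part (b) covers every $H_0$ for Gaussian fields, and $H_0=\pm\varepsilon$ for bimodal fields.
\end{theorem}

\begin{proof}
(b) If $-H_0$ is regular, take $\eta_x=-H_0$ in Lemma \ref{rare}. Then $p$ is the pressure of the pure model, and integrating (B) gives (\ref{kink}). The set of singular $H_0$ is closed, so the conclusion extends to the whole support.

(a) We pass from (A) to analyticity in the manner of Dobrushin and Shlosman \cite{DS}, keeping all bounds uniform in the fields. Fix $K_0<K_c$ and a real $H_0$. By a system we mean a finite set $\Lambda$ with real fields $h$ and fixed values in $\{-1,0,1\}$ outside $\Lambda$. Let $n=(2R+3)^d$. We claim that, for suitable $R$ and $r$ and all complex $K,H$ within $r$ of $K_0,H_0$, every system has $Z\neq0$, and its normalised complex measure $P$ satisfies
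\begin{equation}
|P(\sigma_x=1)|+|P(\sigma_x=-1)|\leq1+1/n\qquad(x\in\Lambda).
\label{ind}
\end{equation}

We use induction on $|\Lambda|$, starting from the empty set. Let $Z',P'$ refer to the system in which $x$ is removed and given the value $0$. Then
\[
Z(\sigma_x=\pm1)=Z'e^{\pm(h_x+H)}P'(f_\pm),\qquad f_\pm=\exp\Big(\pm K\sum_{y\sim x}\sigma_y\Big).
\]
Condition on the spins $\tau$ of $\Lambda$ at sup-distance $R+1$ from $x$. We have $\sum_\tau P'(\tau)=1$. Conditioning on one spin at a time and using the induction hypothesis, we also have $\sum_\tau|P'(\tau)|\leq(1+1/n)^n\leq e$.

At $(K_0,H_0)$, fact (A) and the monotone coupling show that $P'(f_\pm|\tau)$ is within $Ce^{-cR}$ of a number $a_\pm\geq e^{-2dK_0}$ independent of $\tau$. This conditional mean involves at most $n$ spins. Moving to complex $K,H$ therefore changes it by at most $C_Rr$, uniformly in $h$, when $r$ is small. Consequently $Z(\sigma_x=\pm1)/Z'$ is a positive number times $1+\zeta_\pm$, with $|\zeta_\pm|\leq C(e^{-cR}+C_Rr)$. Choose $R$, and then $r$, so that $|\zeta_\pm|\leq1/(2n+1)$. This gives $Z\neq0$ and (\ref{ind}).

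The finite volume magnetisations are thus holomorphic and bounded by $2$ in a fixed polydisc, for every sample. With plus boundary conditions they converge at real points. By Vitali's theorem $m_0$ has a holomorphic extension with the same bound, and averaging proves (a).
\end{proof}

For Gaussian fields we can measure the singularity, and detect it by varying only the temperatures at zero field.

\begin{theorem}\label{gauss}
Let $d\geq3$, let $\nu$ be Gaussian, and fix $K_0>K_c$ and $H_0\in\mathbb R$. Let $s$ be either $K$ or $H$, the other being fixed, and let $s_0$ be its value at $(K_0,H_0)$. Let $I$ be a compact interval of positive length centred at $s_0$. If $q(s,s')$ is smooth near $I\times I$, then for all large $k$
\begin{equation}
Q_k=\max_{s\in I}\ \partial_s^k\partial_{s'}^kq(s,s')\big|_{s'=s}\ \geq\ \Big(\frac{c\,k^2}{\log^2k}\Big)^{2k}.
\label{gev}
\end{equation}
In particular $q(K,K')$ is not analytic at any point of the diagonal with $T\leq T_b$.
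\end{theorem}

\begin{proof}
Analyticity would give $Q_k\leq(Ck)^{2k}$ for small $I$. So the last statement follows from (\ref{gev}), the point $T_b$ being included because the singular set is closed.

\emph{A steep sample.} Let $S$ be a large slab as in (C), with $n$ sites. For $x\in S$, let $b_x$ be the number of its neighbours outside $S$. Let $E_n$ be the event that
\[
|h_x+H_0+K_0b_x|\leq n^{-2}\quad(x\in S),\qquad h_y\geq\log n\quad(y\in\partial S),
\]
where $\partial S$ is the outer boundary. Its probability is at least $\exp(-Cn\log^2n)$.

On $E_n$, the spins of $\partial S$ are all $+1$ except with thermal probability $O(1/n)$. Given this, $S$ is a free system in the fields
\[
(H-H_0)+(K-K_0)b_x+O(n^{-2}).
\]
Dropping the last term changes $m_0$ by $O(1/n)$. Hence $m_0(s_0)=O(1/n)$.

At $s=s_0+1/n$ the remaining fields are non-negative. They are at least $1/n$ on $\Gamma=\{x\in S:b_x\geq1\}$, and $|\Gamma|\geq n/(2L+1)$. Put $V=n^{-1}\sum_{x\in\Gamma}\sigma_x$, and let $\langle\cdot\rangle_0$ be the free zero-field state on $S$ at $K_0$. The Griffiths inequalities and (C) give
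\[
m_0(s_0+1/n)+O(1/n)\geq\frac{\langle\sigma_0\sinh V\rangle_0}{\langle\cosh V\rangle_0}\geq\frac{\langle\sigma_0V\rangle_0}{\cosh1}\geq c .
\]

Write $m_0(s)=\tanh(h_0+u(s))$. The cavity field $u$ does not depend on $h_0$, and $|u|\leq|H|+2dK$. The average of $m_0(s)$ over $h_0$ is smooth in $L^2$, and it is a function of $u(s)$ with smooth inverse. We may therefore take a version of $u$ with smooth paths. Almost surely on $E_n$, there is then $s_*\in[s_0,s_0+1/n]$ with
\begin{equation}
u'(s_*)\geq cn .
\label{slope}
\end{equation}

\emph{An oscillating projection.} Let $\rho$ be the density of $\nu$, which is an entire function, and define
\[
w_k(u)=e^{\pi k/2}\int_{\mathbb R}\rho(a)e^{-ika}\tanh(a+u)\,da .
\]
Moving the contour to $\operatorname{Im}a=-\pi$ crosses a single pole, at $a=-u-i\pi/2$. Thus
\[
w_k(u)=-2\pi i\,\rho(u+i\pi/2)\,e^{iku}+O(e^{-\pi k/2}),
\]
and the $u$-derivative of the error obeys the same bound. For bounded $u$ and large $k$ we get $|w_k|\leq C$ and $|w_k'|\geq ck$.

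Set $W(s)=w_k(u(s))$. It is $e^{\pi k/2}$ times the average of $e^{-ikh_0}m_0(s)$ over $h_0$. So (\ref{square}) gives
\begin{equation}
\|W^{(k)}(s)\|_2\leq e^{\pi k/2}\sqrt{Q_k}\qquad(s\in I).
\label{upper}
\end{equation}
On the other hand $|W|\leq C$, while $|W'(s_*)|\geq ckn$ on $E_n$ by (\ref{slope}). Take $\delta=C_1/n$, with $C_1$ so large that $(C+1)/\delta<cn$. By Bernstein's inequality, the Taylor polynomial of $W$ of degree $k-1$ at $s_*$ cannot be within $1$ of $W$ throughout $[s_*-\delta,s_*+\delta]$. The integral form of the remainder then gives, on $E_n$,
\[
\int_I|W^{(k)}(s)|\,ds\geq(k-1)!\,(n/C_1)^{k-1}.
\]
Averaging and using (\ref{upper}),
\[
|I|\,e^{\pi k/2}\sqrt{Q_k}\geq e^{-Cn\log^2n}\,(k-1)!\,(n/C_1)^{k-1}.
\]
A slab with $n$ of order $k/\log^2k$ gives (\ref{gev}).
\end{proof}

We now show that these singularities occur above the ferromagnetic transition, at the parameters of \cite{Sac}.

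\begin{theorem}\label{window}
Let $d=4$ and $\varepsilon=0.35$. Put $T_*=6.21$ for bimodal fields and $T_*=6.36$ for Gaussian fields. Then
\[
T_c<T_*<6.45<T_b .
\]
For $T\geq T_*$ and every $H$, the Gibbs state is almost surely unique, the four susceptibilities are bounded, and the overlap is infinitely differentiable. It is analytic for $T>T_b$. For $T_*\leq T\leq T_b$ it has the singularities of Theorem \ref{main}(b) and, in the Gaussian case, those of Theorem \ref{gauss}.
\end{theorem}

\begin{proof}
By (D) and Lemmas \ref{saw} and \ref{smooth}, it suffices to show that $7D<T_*$.

For bimodal fields put $v=\tanh^2\varepsilon$ and $w=\tanh^2u$. Then
\[
\av{\sech^2(h_0+u)}=(1-v)\,\frac{(1-w)(1+vw)}{(1-vw)^2}.
\]
The fraction is at most $1$ exactly when $(3v-1)w\leq(v+v^2)w^2$. This holds because $v<1/3$. So $D=\sech^2(0.35)<0.887$ and $7D<6.21$.

For Gaussian fields the supremum is at $u=0$, since both $\rho$ and $\sech^2$ are even and unimodal. From $\sech^2x\leq1-x^2+2x^4/3$ we get $D\leq1-\varepsilon^2+2\varepsilon^4<0.908$, and $7D<6.36$.
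\end{proof}

In the bimodal case the singularity just found lies at $H=\pm\varepsilon$. At stronger disorder we can also exhibit one at zero field.

\begin{theorem}\label{stag}
Let $d=4$ and take bimodal fields with $\varepsilon=aK$, where $7<a<8$. For all sufficiently large $K$, the point $(K,0)$ is paramagnetic and $q(H,H')$ is not analytic at $(0,0)$.
\end{theorem}

\begin{proof}
Take $\eta_x=\varepsilon(-1)^{x_1+\dots+x_4}$. Flipping one sublattice turns the model in the field $\eta$ into an antiferromagnet in a uniform field. For $a<8$ and large $K$ this has more than one Gibbs state \cite{Dob}. By FKG, the plus and minus states in the field $\eta$ then have different mean magnetisations. These are the one-sided derivatives of $p$ at $0$. So (\ref{kink}) holds and Lemma \ref{rare} applies.

It remains to prove (\ref{para}). Call $x$ \emph{loose} if all eight neighbours carry fields opposite to $h_x$. Otherwise $x$ has a neighbour $y$ with the same field. Whatever the other spins, aligning both $\sigma_x$ and $\sigma_y$ with that field exceeds each alternative in log-weight by at least $\min(2\varepsilon-12K,\,4\varepsilon-28K)-4|H|$. Hence, given the spins outside the pair, $\sigma_x$ opposes $h_x$ with probability at most $\zeta$. Here $\zeta\to0$ as $K\to\infty$, and the bound is uniform near $(K,0)$.

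Take independent copies of the cube $[-n,n]^4$ with $+$ and $-$ boundary conditions. By van den Berg's inequality \cite{vdB}, $m^+_{0,n}-m^-_{0,n}$ is at most twice the probability that a path of disagreeing spins joins $0$ to the boundary. Every site on such a path is \emph{bad}: it is loose, or its spin opposes its field in one copy.

Choose a shortest chain of bad even sites from $0$ to within distance one of the boundary, with steps of $\ell^1$-length two. Non-consecutive members have no common neighbour. Keep its first $j=\lfloor n/2\rfloor-1$ steps, for which there are at most $32^j$ choices.

Fix such a chain, and reveal in order the fields at each member and its neighbours. Each new member is loose with conditional probability at most $2^{-7}$, because its own field and at least six neighbouring ones are fresh and must take prescribed values. Among any set of members that are not loose, at least half can be chosen with disjoint pairs. Summing over which members are loose, we obtain
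\[
\theta_n\leq2\cdot32^j\big(2^{-7}+\sqrt{2\zeta}\big)^j .
\]
This decays exponentially when $K$ is large.
\end{proof}

\section{Conclusion}

The overlap of the RFIM has a transition temperature of its own. For every non-degenerate field distribution it loses analyticity exactly at the critical temperature $T_b$ of the pure model. In four dimensions at $h_R=0.35\,T$ we have proved that $T_b>T_c$. This gives a rigorous form of the two-temperature picture of \cite{Sac}, with two corrections. The upper temperature exceeds $6.45$, well above the fitted $5.88$. It also marks an essential singularity and not a divergence, in agreement with \cite{KRZ,Cha}.

The singularity concerns the joint dependence of the overlap on the parameters of the two replicas. We have not decided whether the free energy, or the overlap restricted to the diagonal, is singular as well. For bimodal fields with $h_R=0.35\,T$ we have located the singularity at $H=\pm0.35$. Lemma \ref{rare} also gives one at $H=0$ whenever the corresponding antiferromagnet is ordered, but we have not proved that this happens above $T_c$ at that field strength. The relation $\overline\gamma=2\gamma$, also examined in \cite{Sac}, is outside our results; later simulations \cite{FMPS} find a small violation in four dimensions.

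\end{document}
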